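# Exact asymmetry of burst pulses in creep rupture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the average temporal shape of bursts in a creeping fiber bundle, both for localized load sharing on the Bethe lattice and in the mean field limit. Simulations have associated a right-handed pulse with localized load sharing, and a symmetric parabola with long range interaction. We prove that, at every duration $W\ge2$, the mean activity at each step of the first half of a burst is strictly lower than at the mirror step. This holds for every coordination number $z\ge3$, for log-concave strength disorder at all loads up to the instability of the crack front, and also in the mean field limit. For a critical front the skewness is asymptotically $-2z/[\sqrt5\,(z-2)W]$, and $z=\infty$ gives its mean field value. Mean field bursts collected over the whole lifetime have a universal scaling function that is not a parabola.

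---

The average profile of avalanches of a given duration is a sensitive probe of crackling dynamics [1–3]. For creep rupture, Danku and Kun [4] simulated a fiber bundle model (FBM) on the square lattice with localized load sharing (LLS). Their pulses were right-handed, with a slow start and an abrupt end, while the mean field limit gave a symmetric parabola. Later simulations showed that the asymmetry weakens as the dimension grows [5] or as the lattice is rewired [6]. A mean field asymmetry that fades on approaching failure has also been observed numerically [7].

Analytic results concern other settings. Asymmetric shapes of elastic interfaces [8] have been computed in an expansion about the upper critical dimension [9]. A nonequilibrium extension of the mean field model of Barkhausen noise has solvable asymmetric bridges [10]. For critical branching processes, Gleeson and Durrett [11] obtained a symmetric limit shape when the offspring variance is finite, and a left-handed one for heavy tails. To our knowledge, right-handedness has not been derived in any FBM.

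Here we prove it on the Bethe lattice, where load is conserved and accumulates along the crack as in Ref. [4]. The key is an exact nonlinear equation for the pulse, which allows us to compare the pulse with its mirror image. The same proof covers the mean field limit. We then calculate the asymptotic skewness and the mean field scaling function.

We use the breaking rules of Refs. [4,12]. Fibers carry a constant external load $\sigma_0$ and have independent strengths with distribution function $P$. A fiber fails either slowly, when its accumulated damage reaches an independent threshold, or immediately, when its load exceeds its strength. A slow failure triggers a burst, during which aging is frozen. At each step of the burst all overloaded fibers break together. As in Ref. [5], the triggering fiber is the first sub-burst. We write $n_u$ for the size of sub-burst $u$, and $\langle\Delta_s(u,W)\rangle$ for its mean over bursts of duration $W$.

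For LLS the fibers occupy a Bethe lattice of coordination number $z=k+1\ge3$. A broken fiber divides its load equally among its intact neighbors. We follow a single crack, grown from one cut fiber, in a bundle whose strengths are conditioned to exceed $\sigma_0$. Each fiber on the crack front has $k$ intact neighbors, which still carry $\sigma_0$. Thus the fibers tested at step $u\ge2$ of a burst have a common load $\sigma_u$, and they break independently with probability $p_u$, where

$$
\sigma_u=\sigma_0+\frac{\sigma_{u-1}}{k},\qquad p_u=p(\sigma_u),\qquad p(\sigma)=\frac{P(\sigma)-P(\sigma_0)}{1-P(\sigma_0)} .\tag{1}
$$

Branching descriptions with inherited load have been used to study breakdown probabilities [13].

All loads on the front are at most $\sigma_\infty=k\sigma_0/(k-1)$, so $\sigma_u$ is nondecreasing and tends to $\sigma_\infty$. Far from the origin of the crack the front becomes stationary, with $\sigma_1=\sigma_\infty$. It is critical when $p_\infty=p(\sigma_\infty)=1/k$, and unstable above that value. We assume $0<p_u<1$.

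Multiplying the binomial probabilities of steps $2,\dots,W+1$, with $n_1=1$ and $n_{W+1}=0$, gives the probability of a burst as

$$
(1-p_2)^k\prod_{u=2}^{W}\binom{kn_{u-1}}{n_u}\Big(\frac{y_u}{k}\Big)^{n_u},\qquad y_u=\frac{kp_u(1-p_{u+1})^k}{1-p_u}.\tag{2}
$$

In the mean field limit the number of fibers $N$ tends to infinity at fixed $W$. A failure among $n$ intact fibers of load $\sigma$ raises their load by $\sigma/n$. It therefore breaks a Poisson number of fibers with mean $m=\sigma P'(\sigma)/[1-P(\sigma)]$. This is the case $k=\infty$ of Eq. (2), with $y_u=me^{-m}$. To treat both cases together we put $G(t)=(1+t/k)^k$, which means $e^t$ for $k=\infty$.

Our main result is the following. *Let $2\le k\le\infty$ and $W\ge2$. If the positive weights in Eq. (2) satisfy $y_2\le\dots\le y_{W-1}$, then*

$$
\langle\Delta_s(u,W)\rangle<\langle\Delta_s(W+1-u,W)\rangle\qquad\text{for all }1\le u\le W/2 .\tag{3}
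$$

In particular, the center of mass of the pulse lies after the midpoint, and its maximum cannot lie before the midpoint. We first prove Eq. (3) and then verify the condition on the weights.

Replace $y_W$ by a variable $t\ge0$, omit the prefactor in Eq. (2), and sum successively over $n_W,\dots,n_2\ge0$. The result is

$$
Z(t)=G(t_2),\qquad t_W=t,\qquad t_u=y_uG(t_{u+1})\quad(2\le u<W).\tag{4}
$$

Bursts of duration exactly $W$ have $n_W\ge1$, so their total weight is $Z(y_W)-Z(0)=\int_0^{y_W}Z'(t)\,dt$. Let $B_u(t)$ be the mean of $n_u$ under the weights that make up $Z'(t)$. Then

$$
\langle\Delta_s(u,W)\rangle=\frac{\int_0^{y_W}B_u(t)Z'(t)\,dt}{\int_0^{y_W}Z'(t)\,dt}.\tag{5}
$$

By the chain rule, $Z'=\prod_{u=2}^WG'(t_u)\prod_{u=2}^{W-1}y_u$. Put $w_u=t_u/(1+t_u/k)$. The logarithmic derivatives of $G$ and $G'$ with respect to $\ln t_u$ are $w_u$ and $(1-1/k)w_u$. Moreover, $B_u=\partial\ln Z'/\partial\ln y_u$ for $2\le u<W$, and $B_W=1+\partial\ln Z'/\partial\ln t$. Hence $B_u=1+(1-1/k)\sum_{j=2}^uw_jw_{j+1}\cdots w_u$, or equivalently

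$$
B_1=1,\qquad B_u-1=w_u\,(B_{u-1}-1/k).\tag{6}
$$

Thus $B_u>1$ for $1<u<W$, and $B_W>1$ if $t>0$. Since $w_u<k$, the ratios $r_u=B_{u+1}/B_u$ lie in $(0,k)$.

Equation (6) gives $t_u=(B_u-1)/(B_{u-1}-B_u/k)$, and consequently $G(t_{u+1})=G(-1/B_u)/G(-r_u)$. Substitution into Eq. (4) yields a closed equation for the pulse:

$$
y_u=\Theta(B_u)\,\frac{G(-r_u)}{1/r_{u-1}-1/k},\qquad \Theta(B)=\frac{1-1/B}{G(-1/B)},\qquad 2\le u<W.\tag{7}
$$

The function $\Theta$ increases for $B>1$, because $d\ln\Theta/d(1/B)=(1-1/(kB))^{-1}-(1-1/B)^{-1}<0$.

We now show in three steps that $B_u<B_{W+1-u}$ for every $t\ge0$ and $2\le u\le W/2$. We may assume $W\ge4$, so that $r_1>1$. If all $r_u>1$, there is nothing to prove. Otherwise let $u_0\ge2$ be the first index with $r_{u_0}\le1$.

(i) *After its peak the pulse decreases, and its square root is concave.* We claim that

$$
r_u\le1,\qquad r_u<r_{u-1},\qquad r_{u-1}^{-1/2}+r_u^{1/2}\le2\qquad(u_0\le u<W).\tag{8}
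$$

This is clear for $u=u_0$. Assume it for some $u\le W-2$, and abbreviate $r_{u-1},r_u,r_{u+1}$ as $r_-,r,r_+$. Since $y_{u+1}\ge y_u$ and $\Theta(B_{u+1})\le\Theta(B_u)$, Eq. (7) gives

$$
k\ln\frac{k-r_+}{k-r}\ \ge\ \ln\frac{r_-}{r}+\ln\frac{k-r}{k-r_-}.
$$

We use $1-1/a\le\ln a\le a-1$. The left side is at most $k(r-r_+)/(k-r)$. The last term is at least $(r_--r)/(k-r)$, and $r_--r\ge r\ln(r_-/r)$. Therefore

$$
r-r_+\ge\ln(r_-/r).\tag{9}
$$

For $k=\infty$, Eq. (9) follows directly from Eq. (7). In either case $r_+<r\le1$.

Write $r=(1-s)^2$ with $0\le s<1$. The induction hypothesis gives $r_-\ge(1+s)^{-2}$, so $\ln(r_-/r)\ge-2\ln(1-s^2)\ge2s^2$. By Eq. (9), $0<r_+\le1-2s-s^2$, which forces $s<1/2$. Then

$$
r_+(1-s)^2\le(1-2s)^2-s^4\le(1-2s)^2 .
$$

Taking square roots gives $r^{-1/2}+r_+^{1/2}\le2$, which completes the induction.

(ii) *Reversing time on the falling flank increases the right side of Eq. (7).* Define $h(r)=(r-1/k)G(-r)$ for $1/k<r<k$. With $\chi(\rho)=1/\rho-\rho$, differentiation gives

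$$
\frac{d}{d\rho}\ln h(\rho^2)=\frac{2(1+1/k)\,\chi}{(1-1/k)^2-\chi^2/k}.
$$

The denominator is positive exactly when $1/k<\rho^2<k$. The expression is odd and increasing in $\chi$, so $h$ increases for $r<1$. Also,

$$
|\chi(1+s)|=s+\frac{s}{1+s}<s+\frac{s}{1-s}=\chi(1-s).
$$

Integrating outward from $\rho=1$, we find that for $0<s<1-k^{-1/2}$ the point $(1+s)^2$ is below $k$ and $h((1+s)^2)>h((1-s)^2)$.

Now let $u_0<v<W$ and $r_v>1/k$, and write $1/r_{v-1}=(1+s)^2$ with $s\ge0$. By Eq. (8), $r_v^{1/2}\le1-s$ and $r_v<1$. Both for $s>0$ and for $s=0$, it follows that

$$
1/r_{v-1}<k,\qquad h(1/r_{v-1})>h(r_v).\tag{10}
$$

(iii) *The rising flank lies below the mirror image of the falling flank.* We use a discrete reflection argument in the spirit of the moving plane method [14]. Choose $u$ to maximize $B_u/B_{W+1-u}$ over $2\le u\le W/2$. Put $v=W+1-u$, and suppose that $\lambda=B_u/B_v\ge1$. Since $B$ increases strictly up to $u_0$, we have $v>u_0$.

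We also have $B_{u-1}\le\lambda B_{v+1}$ and $B_{u+1}\le\lambda B_{v-1}$. These follow from maximality, except in three boundary cases:

- For $u=2$, use $B_1=1\le B_W$.
- For $u+1=v-1$, use $\lambda\ge1$.
- For $u+1=v$, use $B_v\le B_u$.

Dividing by $B_u=\lambda B_v$ gives $1/r_{u-1}\le r_v$ and $r_u\le1/r_{v-1}$. In particular $r_v>1/k$, so Eq. (10) applies. Using $\Theta(B_u)\ge\Theta(B_v)$ in Eq. (7), we obtain

$$
y_u\ \ge\ \Theta(B_v)\frac{G(-1/r_{v-1})}{r_v-1/k}\ =\ y_v\,\frac{h(1/r_{v-1})}{h(r_v)}\ >\ y_v .
$$

This contradicts $y_u\le y_v$. Hence $B_u<B_{W+1-u}$ for $2\le u\le W/2$. Finally, $B_1<B_W$ for $t>0$, and integration in Eq. (5) proves Eq. (3).

The case $t=0$ describes bursts that both begin and end with a single fiber. These are also strictly right-handed for $W\ge4$, so the asymmetry does not merely reflect different conditions at the two ends. Their profile $B_u(0)$ is measurable, and Eq. (7) recovers all the weights $y_2,\dots,y_{W-1}$ from it.

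It remains to check the condition on the weights. On a stationary front they are constant, so Eq. (3) holds for any strength distribution and any load.

Behind an arbitrary front fiber the load grows during the burst. Suppose that $p(\sigma)$ is continuously differentiable and log-concave on $(\sigma_0,\sigma_\infty]$, and that $p_\infty\le1/2$. The latter condition includes all loads up to the instability. Regard $y_u$ as a function of $\sigma=\sigma_u$, and put $\sigma^+=\sigma_0+\sigma/k\ge\sigma$. Then

$$
\frac{d\ln y}{d\sigma}=\frac{p'(\sigma)}{p(\sigma)[1-p(\sigma)]}-\frac{p'(\sigma^+)}{1-p(\sigma^+)}\ \ge\ \frac{p'(\sigma)}{p(\sigma)}-\frac{p'(\sigma^+)}{p(\sigma^+)}\ \ge\ 0,
$$

so Eq. (3) holds again. The integral of a log-concave density is log-concave [15], as is the integral of a nonincreasing density. This covers the uniform strengths of Ref. [4], the exponential strengths of Ref. [5], and all Weibull distributions. Averaging over triggering fibers, times or loads preserves Eq. (3).

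The weights are constant in the mean field limit too. Thus *mean field pulses are strictly right-handed at every duration $W\ge2$ and every load*, including the critical point. The symmetry reported in Refs. [4,5] can hold only asymptotically.

We next quantify the asymmetry by the skewness $S$ of the normalized pulse, as in Refs. [2,4]. On a stationary front, or in the mean field limit, a burst is a branching process with a fixed offspring generating function $\varphi$. Let $q_0=0$ and $q_{j+1}=\varphi(q_j)$, so that $q_j$ is the probability of a duration at most $j$. Define $D_j=\prod_{i<j}\varphi'(q_i)$, $g_j=q_j/D_j$ and $b=W-u$.

The duration is at most $W$ exactly when each fiber of step $u$ starts a cascade lasting at most $b+1$ steps. The generating function of $n_u$ is the $(u-1)$-fold iterate of $\varphi$. By the chain rule, the mean of $n_u$ restricted to this event is $q_{b+1}D_W/D_{b+1}$. Subtracting the corresponding expression for $W-1$ gives the discrete time shape formula (compare Ref. [11])

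$$
\langle\Delta_s(u,W)\rangle=\frac{D_Wg_{b+1}-D_{W-1}g_b}{q_W-q_{W-1}}.\tag{11}
$$

*Let $\varphi$ be analytic at $1$, with $\varphi'(1)=1$, $\varphi''(1)>0$ and $\varphi'(0)>0$. Then*

$$
S=-\frac{6\kappa}{\sqrt5\,W}+O\!\Big(\frac{\ln^2W}{W^2}\Big),\qquad \kappa=1-\frac{2\varphi'''(1)}{3\varphi''(1)^2}.\tag{12}
$$

To derive this, put $\xi_j=2/[\varphi''(1)(1-q_j)]$. Taylor expansion gives $\xi_{j+1}=\xi_j+1+\kappa/\xi_j+O(\xi_j^{-2})$. Summation yields the classical form [16]

$$
\xi_j=j+\kappa\ln j+c_0+O\big(j^{-1}\ln(j+1)\big).\tag{13}
$$

Here and below the $c_i$ are constants. For $j\ge1$, Taylor expansion also gives

$$
\frac{g_{j+1}}{g_j}=\frac{\varphi(q_j)}{q_j\varphi'(q_j)}=1+\frac2{\xi_j}+\frac{c_1}{\xi_j^2}+O(\xi_j^{-3}).
$$

Successive values of $g_j/\xi_j^2$ therefore have ratio $1+c_2\xi_j^{-2}+O(\xi_j^{-3})$. Since $\xi_j^{-1}-\xi_{j+1}^{-1}=\xi_j^{-2}+O(\xi_j^{-3})$, the product telescopes to $g_j=C\xi_j^2[1-c_2/\xi_j+O(\xi_j^{-2})]$ with $C>0$.

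Insert these expansions and $D_W/D_{W-1}=1-2/\xi_W+O(W^{-2})$ into Eq. (11). Up to a factor independent of $u$, the pulse for $b\ge1$ equals

$$
\xi_b-\xi_b^2/\xi_W+Q(\xi_b/W)+O(1/b).
$$

Here $Q$ denotes a polynomial of degree at most two, whose coefficients are independent of $u$ and bounded in $W$. With $x=u/W$ and another such polynomial, Eq. (13) turns this into

$$
Wx(1-x)+\kappa\big[x^2\ln W+(2x-1)\ln(1-x)\big]+Q(x)+R_u .\tag{14}
$$

The remainder is $R_u=O(b^{-1}\ln W+W^{-1}\ln^2W)$, so $\sum_u|R_u|=O(\ln^2W)$. The last step, $b=0$, has weight $O(1)$ and can be absorbed in this error.

The first term of Eq. (14) is symmetric. It has total weight $W^2/6+O(1)$ and variance $1/20+O(W^{-2})$ in $x$. The other terms have relative weight $O(\ln W/W)$; let $\delta(x)$ be their sum without $R_u$. Put $X=x-1/2$, linearize the third cumulant, and replace sums by integrals. This gives

$$
\langle x^3\rangle_c=\frac6W\int_0^1\Big(X^3-\frac{3X}{20}\Big)\delta(x)\,dx+O\!\Big(\frac{\ln^2W}{W^2}\Big).
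$$

The kernel is $L_3(2X)/20$, where $L_n$ are the Legendre polynomials. It annihilates both $Q$ and $x^2\ln W$. For the remaining term we use

$$
2XL_3(2X)=\frac{4L_4(2X)+3L_2(2X)}7,\qquad \int_0^1L_n(2x-1)\ln(1-x)\,dx=-\frac1{n(n+1)}.
$$

The leading term of the cumulant is therefore $-3\kappa/(100W)$. Division by the variance to the power $3/2$ proves Eq. (12).

The same expansion shows that the center of mass lags behind the midpoint by $(\kappa/2)\ln W+O(1)$ steps. Neither result changes if the triggering fiber is omitted from the pulse.

For a critical bundle $\varphi(q)=G(q-1)$, so $\kappa=z/[3(z-2)]$. Hence

$$
S\simeq-\frac{2}{\sqrt5}\,\frac{z}{z-2}\,\frac1W\quad\text{(LLS)},\qquad S\simeq-\frac{2}{\sqrt5\,W}\quad\text{(mean field)}.\tag{15}
$$

These amplitudes do not depend on the disorder. Localization enhances the mean field asymmetry by the factor $z/(z-2)$, which is two for four neighbors.

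The sign also depends on the kinetics. If an overloaded fiber breaks only with probability $\nu$ per step, the number of overloaded fibers branches with generating function $(1-\nu)q+\nu\varphi(q)$. By Eq. (12), its profile in long critical mean field bursts has negative skewness for $\nu>2/3$ and positive skewness for $\nu<2/3$.

Finally, we return to instantaneous breaking and consider mean field bursts collected over the whole creep process. Let $F$ be the fraction of damage thresholds already exceeded. Equilibrium requires $\sigma_0=\sigma(1-F)[1-P(\sigma)]$. The number of triggering failures is therefore

$$
N[1-P(\sigma)]\,dF=N\sigma_0\,\frac{1-m}{\sigma^2}\,d\sigma ,
$$

for any damage law. The factor $1-m$ is familiar from quasistatic loading [17]. Suppose that $dm/d\sigma$ is continuous and positive up to failure at $m=1$, as it is for uniform and Weibull strengths. The triggers then have density $\varepsilon H(\varepsilon)$ in $\varepsilon=1-m$, where $H$ is bounded, continuous at $0$, and $H(0)>0$.

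Let $\pi_j=q_j-q_{j-1}$ be the probability of duration $j$. Since $\varphi'=m\varphi$, Eq. (11) reduces to $(q_W-q_b)D_{W-1}/(D_b\pi_W)$. The ratio $\pi_{j+2}/\pi_{j+1}$ lies between $\varphi'(q_j)$ and $\varphi'(q_{j+1})=\varphi'(q_j)e^{m\pi_{j+1}}$. Consequently,

$$
\langle\Delta_s(u,W)\rangle=\theta\,\frac{q_W-q_b}{\pi_{b+1}},\qquad e^{-(1-q_b)}\le\theta\le1 .\tag{16}
$$

The survival probabilities $e_j=1-q_j$ obey $e_{j+1}=1-\exp(-me_j)$. This implies $e_j\le2/j$ and $1/e_{j+1}=1/(me_j)+1/2+O(e_j)$.

Let $W\to\infty$ with $\eta=\varepsilon W/2>0$ fixed and $j$ proportional to $W$. Summing the recursion gives $e_j\simeq\varepsilon[\coth(\varepsilon j/2)-1]$, and hence $\pi_{j+1}\simeq\varepsilon e_j+e_j^2/2\simeq\varepsilon^2/[2\sinh^2(\varepsilon j/2)]$. For $0<x<1$, Eq. (16) then gives

$$
W^2\pi_W\to\frac{2\eta^2}{\sinh^2\eta},\qquad \frac{\langle\Delta_s(u,W)\rangle}{W}\to\frac{\sinh(x\eta)\sinh((1-x)\eta)}{\eta\sinh\eta},
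$$

which is the known shape at a fixed distance from criticality [3].

These limits may be integrated over $\varepsilon$. Indeed, $\pi_{j+1}\le m\pi_j$, so Eq. (16) is at most $W$. Also $j\pi_{2j}\le e_j\le2/j$, and choosing $j=\lfloor W/4\rfloor$ gives $W^2\pi_W\le\text{const}\cdot e^{-\eta}$. Dominated convergence, with $\int_0^\infty\eta^3\sinh^{-2}\eta\,d\eta=3\zeta(3)/2$, shows that *the lifetime average scales as $Wf(u/W)$, where*

$$
f(x)=\frac{2}{3\zeta(3)}\int_0^\infty\frac{\eta^2\sinh(x\eta)\sinh((1-x)\eta)}{\sinh^3\eta}\,d\eta .\tag{17}
$$

This function is independent of the load, the disorder and the damage law. Its initial slope is $f'(0)=1$. Expanding $\sinh^{-3}\eta=4\sum_{n\ge1}n(n+1)e^{-(2n+1)\eta}$ gives

$$
f(1/2)=\frac1{6\zeta(3)}\sum_{n\ge1}n(n+1)\Big[\frac1{n^3}+\frac1{(n+1)^3}-\frac2{(n+\frac12)^3}\Big]=\frac7{12}-\frac{2\ln2}{3\zeta(3)}\approx0.199 .
$$

A parabola with the same initial slope peaks at $1/4$. The lifetime average therefore has the mean field exponent $\alpha=1$ of Ref. [4], but is not parabolic even for infinitely long bursts.

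In conclusion, we have proved that burst pulses are right-handed at every duration $W\ge2$, both under LLS on the Bethe lattice and in the mean field limit. In these models localization sets the amplitude of the asymmetry but is not needed for its existence. Equations (3), (15) and (17) replace the symmetric parabola of the mean field bundle by a strict inequality, an explicit skewness and a nonparabolic lifetime average.

The proof uses the absence of loops, and it does not give the square lattice exponents fitted in Ref. [4]. On a critical stationary Bethe front the skewness vanishes as $1/W$. Whether loops sustain a right-handed scaling function in two dimensions remains open.

---

[1] J. P. Sethna, K. A. Dahmen, and C. R. Myers, Nature **410**, 242 (2001).

[2] S. Zapperi, C. Castellano, F. Colaiori, and G. Durin, Nat. Phys. **1**, 46 (2005).

[3] S. Papanikolaou *et al.*, Nat. Phys. **7**, 316 (2011).

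[4] Z. Danku and F. Kun, Phys. Rev. Lett. **111**, 084302 (2013).

[5] Z. Danku, G. Ódor, and F. Kun, Phys. Rev. E **98**, 042126 (2018); arXiv:1902.10826.

[6] A. Batool, Z. Danku, G. Pál, and F. Kun, Chaos **32**, 063121 (2022).

[7] N. K. Bodaballa, S. Biswas, and P. Sen, arXiv:2310.05658.

[8] L. Laurson *et al.*, Nat. Commun. **4**, 2927 (2013).

[9] A. Dobrinevski, P. Le Doussal, and K. J. Wiese, Europhys. Lett. **108**, 66002 (2014).

[10] A. Baldassarri and A. Puglisi, arXiv:2606.07268.

[11] J. P. Gleeson and R. Durrett, Nat. Commun. **8**, 1227 (2017).

[12] F. Kun, H. A. Carmona, J. S. Andrade Jr., and H. J. Herrmann, Phys. Rev. Lett. **100**, 094301 (2008).

[13] J. Lehmann and J. Bernasconi, arXiv:1003.2091.

[14] B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979).

[15] M. Bagnoli and T. Bergstrom, Econ. Theory **26**, 445 (2005).

[16] T. E. Harris, *The Theory of Branching Processes* (Springer, Berlin, 1963).

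[17] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).
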